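\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\CA{{\mathcal A}}
\def\CD{{\mathcal D}}
\def\CH{{\mathcal H}}
\def\CP{{\mathcal P}}
\def\CV{{\mathcal V}}
\def\g{{\mathfrak g}}
\def\ts{\otimes}
\def\ip#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{On the Reconstruction of Equivariant Geometries \\
and Spin Structures from Spectral Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that, for any connected Lie group, every solution with
discrete spectrum of the equivariance and crossing equations for products of
eigenvectors comes from a regular, finitely summable real spectral triple.
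Neither commutativity nor any growth condition is assumed. The commutative
case gives the converse theorem for the conformal bootstrap of compact locally
symmetric spaces, in particular of hyperbolic spin orbifolds of any dimension.
It was known for $PSL_2(\R)$.
\end{abstract}

\section{Introduction}

In differential geometry one starts from a manifold and computes its spectrum.
Noncommutative geometry goes in the opposite direction, so it has to decide
which spectral data describe a space. Connes' reconstruction theorem
\cite{Connes} does this for commutative spectral triples. It takes as given an
algebra of bounded operators, together with regularity, finiteness and a bound
on the eigenvalues. When a triple is built from a symmetry \cite{Sitarz}, none
of this is given: one has only a basis of eigenvectors and algebraic equations
for matrix elements. Paschke and Sitarz \cite{PS} solved such equations for the
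noncommutative torus. They obtained the counterparts of the classical spin
structures, and also spurious solutions, which are removed by asking for a
compact resolvent. This raises the question whether, for an arbitrary Lie
group, algebraic equations and a compact resolvent suffice to produce a
geometry.

For compact groups the product of two eigenvectors is a finite sum of
eigenvectors. The necessary estimates then go back to H{\o}egh-Krohn, Landstad
and St{\o}rmer \cite{HLS}, and the spectral triples were constructed in
\cite{Rieffel,GG}. For a general group the product is an infinite series, of
which nothing is known except that it converges in the Hilbert space. A product
of three eigenvectors is then undefined, and associativity survives only as an
identity for four-point functions, the \emph{crossing equation}.

In the commutative case these equations form the conformal bootstrap for
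hyperbolic manifolds. Related identities were used by Bernstein and Reznikov
\cite{BR}, and the equations give nearly sharp bounds for Laplace and Dirac
eigenvalues \cite{Bon,KMP,BMP,GPSX}. Adve \cite{Adve} proved that for
$G=PSL_2(\R)$ every nontrivial ergodic solution with discrete spectrum comes
from a cocompact lattice. His proof uses the explicit representation theory of
that group, and he asks whether the result holds for other semisimple groups.
As he points out \cite[\S1.2]{Adve}, the case of $PGL_2(\C)$ would solve Open
Problem 8.1 of Bonifacio, Maz\'a\v{c} and Pal \cite{BMP}.

Here we prove the reconstruction for every connected Lie group and without
commutativity. Boundedness, associativity, regularity, finiteness and the Weyl
upper bound all follow from the equations and the compactness of the resolvent
(Theorem \ref{main}). The commutative ergodic solutions are exactly the compact
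homogeneous spaces with an invariant probability measure (Theorem
\ref{classical}). This answers Adve's question, and it characterizes closed
hyperbolic orbifolds together with their spin structures. Finally, solutions of
finitely many of the equations approximate true geometries, as soon as one
quantity at the bottom of the spectrum stays bounded (Theorem \ref{finite}).

The formulation of the problem is adapted from \cite{Adve}, and so is the plan
of bounding the multiplication operators before using Gelfand duality. The new
step is to show that the cone of sums of squares is invariant under the group.
For this we carry out Nelson's argument on analytic vectors \cite{Nelson} in an
$L^4$ norm, which the four-point functions suffice to define. Our terminology
for spectral triples is that of \cite{GBVF}.

\section{Spectral triples from spectral data}

\subsection{Equivariant products}

Let $G$ be a connected Lie group and $X_1,\dots,X_n$ a basis of its Lie algebra
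$\g$. Let $\alpha$ be a continuous unitary representation of $G$ on $\CH$.
Scalar products are antilinear in the first variable. We denote an element of
$\g$ and its skew-adjoint generator by the same letter, and we put
$$ X_I=X_{a_1}\cdots X_{a_k}\quad (|I|=k),\qquad \Delta=-\sum_a X_a^2 .$$
We use the following standard facts \cite{Nelson,Goodman}. The space
$\CH^\infty$ of smooth vectors is a core for $\Delta$ and for each $X\in\g$.
The domain of $\Delta^{k/2}$ is the common domain of the $X_I$ with $|I|\le k$,
and the two graph norms are equivalent, with constants independent of $\alpha$.
Moreover $\|\Delta^{1/2}v\|^2=\sum_a\|X_av\|^2$.

Let $\gamma_a$ be skew-adjoint Clifford matrices on a spinor space $\Sigma$,
with $\gamma_a^2=-1$. As in \cite{Rieffel,GG}, the Dirac operator on
$\CH^\infty\ts\Sigma$ is
\begin{equation}
D=\sum_a X_a\ts\gamma_a,\qquad
D^2=\Delta+\sum_{a<b}[X_a,X_b]\ts\gamma_a\gamma_b .
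\label{dirac}
\end{equation}
The difference $D^{2k}-\Delta^k$ has order at most $2k-1$. By the Kato--Rellich
theorem $D^{2k}$, and hence $D$, is essentially self-adjoint, and $|D|$ defines
the same Sobolev spaces as $\Delta^{1/2}$. In particular $D$ has compact
resolvent if and only if $\Delta$ has.

Assume that $\CH$ carries an antiunitary involution $*$ commuting with $G$. Let
$\CD$ be a complex $\g$-module with an antilinear involution $*$ commuting with
$\g$, and with an element $1=1^*$ annihilated by $\g$. An \emph{equivariant
product} is a bilinear map $\CD\times\CD\to\CH$ such that
\begin{gather}
(xy)^*=y^*x^*,\qquad 1x=x1,\qquad \|1\cdot1\|=1, \label{unit}\\
xy\in\Dom X,\qquad X(xy)=(Xx)y+x(Xy)\qquad (X\in\g), \label{leibniz}
\end{gather}
and such that the four-point function $\tau(x,y,z,w)=\ip{(xy)^*}{zw}$
satisfies the crossing equation
\begin{equation}
\tau(x,y,z,w)=\tau(y,z,w,x). \label{crossing}
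\end{equation}
By (\ref{leibniz}), products are smooth vectors and $\tau$ is $\g$-invariant.
We write $1$ also for the $G$-invariant vector $1\cdot1\in\CH$.

Let $\CV_\lambda$ be the spectral subspace of $\Delta$ for $[0,\lambda]$, and
let $\CD(\CH)$ be the $\g$-module generated by all the $\CV_\lambda$. It is
dense in the Fr\'echet space $\CH^\infty$. A \emph{spectral datum} is an
equivariant product with $\CD=\CD(\CH)$ and $x1=x$. It is \emph{commutative} if
$xy=yx$, and \emph{ergodic} if $\CV_0=\C1$. Other modules $\CD$ will be needed
only in Section \ref{trunc}. Since $\CD(\CH)$ is a core for $X$, it is enough
to require (\ref{leibniz}) weakly, against vectors of $\CD(\CH)$.

To see what this means in numbers, let $G$ be semisimple with finite centre,
take the $X_a$ orthonormal for the scalar product given by a Cartan involution,
and let $\Delta$ have compact resolvent. Then $\CD(\CH)$ is the linear span of
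an orthonormal eigenbasis $e_0=1,e_1,\dots$ with $e_i=e_i^*$, and the sums
$X_ae_i=\sum_m r^a_{mi}e_m$ are finite. A spectral datum is a family
$c_{ijk}=\ip{e_k}{e_ie_j}$, square summable in $k$, which solves
\begin{equation}
\begin{gathered}
c_{0jk}=\delta_{jk},\qquad c_{ijk}=c_{jki}=\overline{c_{jik}},\\
\sum_m\big(r^a_{mi}c_{mjk}+r^a_{mj}c_{imk}+r^a_{mk}c_{ijm}\big)=0,\\
\sum_m c_{ijm}c_{klm}=\sum_m c_{jkm}c_{lim}.
\end{gathered}
\label{numbers}
\end{equation}
It is commutative when the $c_{ijk}$ are real. For $PSL_2(\R)$, the commutative
ergodic data with compact resolvent are the multiplicative representations of
\cite{Adve}.

\subsection{The positive cone}

Fix an equivariant product, and put $\|x\|_4=\|x^*x\|^{1/2}$. Crossing gives
$\|x^*\|_4=\|x\|_4$ and
\begin{equation}
\|xy\|^2=\ip{x^*x}{yy^*}\le\|x\|_4^2\,\|y\|_4^2 .
\label{holder}
\end{equation}
Expanding $(x+y)^*(x+y)$, we see that $\|\cdot\|_4$ is a seminorm. Let
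$\CP\subset\CH$ be the closed convex cone generated by the vectors $x^*x$,
$x\in\CD$. Its elements are fixed by $*$, and by (\ref{holder}),
\begin{equation}
\ip{h}{k}\ge0\qquad (h,k\in\CP). \label{acute}
\end{equation}
In particular,
\begin{equation}
u+v\in\CP\ \hbox{ and }\ u-v\in\CP\quad\Longrightarrow\quad \|v\|\le\|u\|.
\label{monotone}
\end{equation}

The group need not act on $\CD$, so it is not clear that it preserves $\CP$. To
prove this we need an elliptic estimate. In the next two lemmas $C$ denotes
constants that depend only on $\g$ and its basis.

\begin{lemma}\label{gradient}
For every $x\in\CD$,
$$ \max_a\|X_ax\|_4^2\le C\,\|x\|_4\big(\|\Delta x\|_4+\|x\|_4\big).$$
\end{lemma}
\begin{proof}
Taking real and imaginary parts, we may assume that $x=x^*$. Choose $a$ for
which $y=X_ax$ has the largest seminorm, and put
$$ y_b=X_by,\qquad Q^2=\sum_b\|yy_b\|^2=\sum_b\|y_by\|^2 .$$
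For any $w\in\CD$, invariance and crossing give
\begin{equation}
-\tau(y,y,y,X_bw)=\tau(y_b,y,y,w)+\tau(y,y_b,y,w)+\tau(y,y_b,w,y).
\label{parts}
\end{equation}
Hence, by (\ref{holder}),
\begin{equation}
|\tau(y,y,y,X_bw)|\le 3\,Q\,\|y\|_4\|w\|_4 . \label{partsbound}
\end{equation}
For $w=y_b$ the right-hand side of (\ref{parts}) equals
$2\|yy_b\|^2+\ip{y_by}{yy_b}$, whose real part is at least $\|yy_b\|^2$.
Summing over $b$,
$$ Q^2\le {\rm Re}\,\tau(y,y,y,\Delta y).$$
Now $\Delta y=X_a\Delta x+[\Delta,X_a]x$, and $[\Delta,X_a]$ is a linear
combination of the $X_bX_c$. Applying (\ref{partsbound}) with $w=\Delta x$ and
with $w=X_cx$, we get
$$ Q\le C\,\|y\|_4\big(\|\Delta x\|_4+\|y\|_4\big).$$
On the other hand, (\ref{partsbound}) with $w=x$ and $b=a$ reads
$\|y\|_4^4\le3Q\|y\|_4\|x\|_4$. Together these give
$\|y\|_4^2\le C\|x\|_4(\|\Delta x\|_4+\|y\|_4)$, which implies the claim.
\end{proof}

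Call $x\in\CD$ \emph{band-limited} if there are $A$ and $\lambda\ge1$ such that
$\|\Delta^jx\|_4\le A\lambda^j$ for all $j\ge0$. Eigenvectors of $\Delta$ are
band-limited.

\begin{lemma}\label{cone}
If the $\g$-module $\CD$ is generated by band-limited elements, then
$\alpha_g\CP=\CP$ for every $g\in G$.
\end{lemma}
\begin{proof}
Let $x$ be band-limited. Put $u_j=\lambda^{-j}\Delta^jx$ and
$$ a_k=\sup_{j\ge0}\ \max_{|I|=k}\|X_Iu_j\|_4 .$$
Then $a_0\le A$. Suppose that $a_k$ is finite, fix $j$, and let
$\beta=\max_{|I'|=k+1}\|X_{I'}u_j\|_4$. For $|I|=k$, the commutator
$[\Delta,X_I]$ is a combination of words of length $k+1$ whose coefficients
have absolute sum at most $Ck$. Thus
$\|\Delta X_Iu_j\|_4\le\lambda a_k+Ck\beta$. Lemma \ref{gradient}, applied to
the elements $X_Iu_j$, gives $\beta^2\le Ca_k(\lambda a_k+k\beta)$. Therefore
\begin{equation}
a_{k+1}\le C\,(k+\sqrt\lambda)\,a_k . \label{recursion}
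\end{equation}

Let $X=\sum t_aX_a$ with $\sum|t_a|<1/C$, where $C$ is the constant in
(\ref{recursion}). This condition does not involve $\lambda$. By the ratio
test, $\sum_k\|X^kX_Ix\|_4/k!$ converges for every $I$. Hence
$\sum_k\|X^ky\|_4/k!$ converges for every $y\in\CD$.

Put $y_m=\sum_{k\le m}X^ky/k!\in\CD$. By (\ref{holder}), the double series
$$ \sum_{k,l}\frac{(X^ky)^*(X^ly)}{k!\,l!} $$
converges absolutely in $\CH$. Summing it along diagonals and using
(\ref{leibniz}), we find
$$ \lim_m y_m^*y_m=\sum_k\frac{X^k(y^*y)}{k!}=\alpha_{\exp X}(y^*y).$$
The last equality follows from the spectral theorem, since the series converges
absolutely. So $\alpha_{\exp X}\CP\subset\CP$ for all small $X$. As $G$ is
connected, the lemma follows.
\end{proof}

We now fix some objects which depend only on $G$ and the basis of $\g$. Give
$G$ the left-invariant metric in which the $X_a$ are orthonormal, and let $|g|$
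be the distance from $g$ to the unit. We use left Haar measure and write
$\alpha(\varphi)=\int\varphi(g)\alpha_g\,dg$. A ball of radius $m$ is covered
by exponentially many unit balls, so we can choose:
\begin{itemize}
\item a probability density $f(g)={\rm const}\cdot e^{-\rho|g|}$;
\item a symmetric probability measure $\mu$ with smooth density and compact
support $O$;
\item a constant $C_0\ge1$ such that, for all $m\ge1$ and $R\ge1$, the set
$O^m$ can be cut into at most $C_0^mR^n$ Borel sets of diameter at most $1/R$.
\end{itemize}
The operator $T=\int\alpha_g\,d\mu(g)$ is a self-adjoint contraction. Each
$T(1+\Delta)^j$ is bounded, uniformly in the representation. Hence we can fix
$\Lambda\ge\max(1,2n\rho^2)$ such that, in every unitary representation,
\begin{equation}
\|Tv\|\le\varepsilon\|v\|\quad\hbox{for } v\perp\CV_\Lambda,\qquad
\varepsilon=(2C_0)^{-1/2}. \label{gap}
\end{equation}

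\begin{lemma}\label{average}
Let $\CP$ be $G$-invariant. Assume that there are finitely many
$e_j=e_j^*\in\CD$ such that the vectors $e_j1$ are orthonormal and their span
contains $\CV_\Lambda$. Put $\kappa=\|\sum_je_je_j\|$. Then, for every real
measurable $\varphi$ with $|\varphi|\le f$,
$$ \|\alpha(\varphi)k\|\le2\kappa\,\ip{1}{k}\qquad(k\in\CP).$$
\end{lemma}
\begin{proof}
Let $h=\alpha(f)k$. The cone is closed, convex and invariant, so it contains
$h$ and $h\pm\alpha(\varphi)k$. By (\ref{monotone}),
\begin{equation}
\|\alpha(\varphi)k\|\le\|h\|, \label{dominate}
\end{equation}
and it remains to bound $\|h\|$. We have
$$ |f(\exp(-tX_a)g)-f(g)|\le(e^{\rho|t|}-1)f(g). $$
So (\ref{dominate}) gives
$\|\alpha_{\exp tX_a}h-h\|\le(e^{\rho|t|}-1)\|h\|$. It follows that
$h\in\Dom X_a$ for all $a$, and that
$\|\Delta^{1/2}h\|^2\le n\rho^2\|h\|^2$. Thus at least half of $\|h\|^2$ is
carried by $\CV_\Lambda$, and
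\begin{equation}
\|h\|^2\le2\sum_j\ip{e_j1}{h}^2 . \label{low}
\end{equation}
By (\ref{acute}), $\ip{(e_j+t1)(e_j+t1)}{h}\ge0$ for all real $t$. Hence
$\ip{e_j1}{h}^2\le\ip{1}{h}\ip{e_je_j}{h}$. Since $\ip1h=\ip1k$, inequality
(\ref{low}) yields $\|h\|^2\le2\kappa\ip1k\|h\|$.
\end{proof}

\subsection{The algebra and the Dirac operator}

We now take a spectral datum which satisfies the following condition:
\begin{itemize}
\item[(S)] $\CV_\Lambda$ is finite-dimensional, and $\|\cdot\|_4$ is bounded on
the unit ball of each $\CV_\lambda$.
\end{itemize}
If $D$ has compact resolvent, every $\CV_\lambda$ is finite-dimensional and (S)
holds automatically. Under (S) the elements of $\CV_\lambda$ are band-limited,
so Lemmas \ref{cone} and \ref{average} apply.

\begin{lemma}\label{algebra}
The product extends continuously to $\CA=\CH^\infty$ and makes it an
associative $*$-algebra, on which $G$ acts by automorphisms. Left
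multiplication embeds $\CA$ continuously in the bounded operators on $\CH$. On
the von Neumann algebra $M$ which it generates, $\tau(x)=\ip{1}{x1}$ is a
faithful normal invariant tracial state, and $\CH=L^2(M,\tau)$.
\end{lemma}
\begin{proof}
Fix an integer $s>n/2$. View $\Delta^s$ as a left-invariant differential
operator on $G$. Its formal adjoint is elliptic of order $2s>n$, so it has a
continuous local fundamental solution at the unit. Cutting this solution off,
we obtain real functions $\varphi_1,\varphi_2\in C_c(G)$ with
$$ x=\alpha(\varphi_1)\Delta^sx+\alpha(\varphi_2)x\qquad(x\in\CH^\infty).$$
Each $\alpha(\varphi_i)^*$ has the form $\alpha(\varphi)$, with $\varphi$ real
and dominated by a multiple of $f$. Lemma \ref{average} therefore gives
\begin{equation}
|\ip kx|\le C\kappa\,\ip1k\,\|(1+\Delta)^sx\|\qquad
(k\in\CP,\ x\in\CH^\infty). \label{sobolev}
\end{equation}
For $x,y\in\CD$, crossing gives
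$$ \ip{y}{xy}=\tau(y^*,1,x,y)=\tau(y,y^*,1,x)=\ip{yy^*}{x}, $$
and in particular $\ip{yy^*}{1}=\|y\|^2$. Apply (\ref{sobolev}) to $k=yy^*$ and
polarize. Since $\CD$ is dense in $\CH$, we obtain
\begin{equation}
\|xy\|\le2C\kappa\,\|(1+\Delta)^sx\|\,\|y\| . \label{bounded}
\end{equation}
By (\ref{leibniz}) and (\ref{bounded}), the product extends to a continuous map
$\CA\times\CA\to\CA$, which still satisfies (\ref{unit})--(\ref{crossing}).

The form $t(x,y,z)=\ip{x^*}{yz}$ on $\CA$ is cyclic, because
$\tau(x,1,y,z)=\tau(1,y,z,x)$. Consequently
\begin{align*}
\ip{w^*}{(xy)z}&=t(xy,z,w)=\tau(x,y,z,w),\\
\ip{w^*}{x(yz)}&=t(yz,w,x)=\tau(y,z,w,x),
\end{align*}
and crossing becomes associativity. Also
$\ip{xy}{z}=\tau(y^*,x^*,z,1)=\tau(1,y^*,x^*,z)=\ip{y}{x^*z}$, so left
multiplication is a $*$-representation. Right multiplications are bounded too,
by (\ref{unit}), and they commute with $M$. Hence the vector $1$ is cyclic and
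separating for $M$. It is a trace vector, since $t(1,x,y)=t(y,1,x)=t(1,y,x)$.

Finally, by (\ref{leibniz}), the derivative in $u$ of
$\alpha_{\exp(-uX)}\big(\alpha_{\exp uX}(x)\,\alpha_{\exp uX}(y)\big)$
vanishes for $x,y\in\CA$. So $G$ acts by automorphisms of $\CA$, and they
extend to $M$ because they are unitarily implemented.
\end{proof}

Next we count eigenvalues. The following lemma replaces the multiplicity bound
of \cite{HLS}. The lower bound in its proof is an operator-valued form of
Welch's inequality \cite{Welch}.

\begin{lemma}\label{weyl}
We have $\dim\CV_{R^2}=O(R^n)$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Let $R\ge1$, and let $x_1,\dots,x_N\in\CV_{R^2}$ be orthonormal. Consider the
random unit vector $y=\alpha_g(x_j)$, where $j$ is uniform and $g$ is
independent of $j$, with law $\mu*\mu$. Let $z$ be an independent copy of $y$.
There is $K\ge1$, independent of $R$ and $N$, such that
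\begin{equation}
\|\Delta^{1/2}y\|\le KR,\qquad \E\,y^*y\le K,\qquad \E\,yy^*\le K .
\label{random}
\end{equation}
The first bound holds because ${\rm Ad}$ is bounded on $O^2$. For the second,
write $\E\,y^*y=T^2k$ with $k=N^{-1}\sum x_j^*x_j$. Lemma \ref{average} bounds
$\|Tk\|$, and $T$ maps $\CH$ boundedly into $M$ by (\ref{bounded}). The third
bound is proved in the same way.

Bessel's inequality gives $\E|\ip vz|^2\le\|v\|^2/N$ for fixed $v$. So, for
every unit vector $e\in\CH$,
$$ \E|\ip{e}{y^*z}|^2=\E|\ip{ye}{z}|^2\le K/N .$$
Also $\E\|y^*z\|^2=\tau(\E\,yy^*\cdot\E\,zz^*)\le K$. Hence, for $m\ge1$ and
any spectral projection $\Pi$ of $T$,
\begin{equation}
\E\|T^m(y^*z)\|^2\le\frac KN\|T^m\Pi\|_{HS}^2+K\|T^m(1-\Pi)\|^2 ,
\label{upper}
\end{equation}
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

To bound the same quantity from below, let $\nu=\mu^{*m}$. Define
$Y:\CH\to L^2(\nu)\ts\CH$ by $(Yv)(g)=\alpha_g(y)v$, and define $Z$ from $z$ in
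the same way. Then $Y^*Z=T^m(y^*z)$. The positive element $\Theta=\E\,YY^*$ of
$B(L^2(\nu))\,\bar\ts\,M$ satisfies
$$ (\Tr\ts\tau)(\Theta^2)=\E\,\tau(Z^*YY^*Z)=\E\|T^m(y^*z)\|^2 .$$
Cut $O^m$ into $r\le C_0^m(2KR)^n$ sets of diameter at most $1/(2KR)$. Let $P$
be the projection of $L^2(\nu)$ onto the functions constant on each set. By
(\ref{random}), $\alpha_g(y)$ varies in $\CH$ by at most $1/2$ on each set.
Thus $(\Tr\ts\tau)(P\Theta)=\E\|PY1\|^2\ge3/4$. Since $P$ has rank at most $r$,
the Cauchy--Schwarz inequality gives
\begin{equation}
\E\|T^m(y^*z)\|^2\ge\frac{1}{2\,C_0^m(2KR)^n}. \label{lower}
\end{equation}

First take for $\Pi$ the projection corresponding to $|T|>\varepsilon$. By
(\ref{gap}), its rank is at most $\dim\CV_\Lambda$. Comparing (\ref{upper}) and
(\ref{lower}),
$$ \frac12\le K(2KR)^n\Big(\frac{C_0^m\dim\CV_\Lambda}{N}+2^{-m}\Big).$$
Choose the least $m\ge1$ with $2^m\ge4K(2KR)^n$. We find that $N$ is bounded by
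a polynomial in $R$. As all the operators $T(1+\Delta)^j$ are bounded, $T$ is
then Hilbert--Schmidt. Now compare (\ref{upper}) and (\ref{lower}) once more,
with $m=1$ and $\Pi=1$. This gives $N\le2C_0K(2KR)^n\|T\|_{HS}^2$.
\end{proof}

Let $J$ be the tensor product of $*$ with the charge conjugation of $\Sigma$.
We have arrived at the main result.

\begin{theorem}\label{main}
Let $G$ be a connected Lie group of dimension $n$. Consider a spectral datum
whose Dirac operator has compact resolvent or, more generally, which satisfies
{\rm (S)}.
\begin{enumerate}
\item There is a unique von Neumann algebra $M$, with a faithful normal tracial
state $\tau$ and a continuous $\tau$-preserving action of $G$, such that
$\CH=L^2(M,\tau)$, $\CH^\infty\subset M$, and the action, unit, involution and
product of the datum are those of $M$.
\item With $\CA=\CH^\infty$, the data $(\CA,\CH\ts\Sigma,D,J)$ form a regular
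real spectral triple which satisfies the order-one condition. Its smooth
spinors form a finitely generated free $\CA$-module, and $D$ has $O(R^n)$
eigenvalues in $[-R,R]$.
\end{enumerate}
Conversely, let $G$ act continuously on a von Neumann algebra $M$, preserving a
faithful normal tracial state, and let $\Delta$ have compact resolvent on
$L^2(M)$. Then the smooth vectors belong to $M$, and the product of $M$ defines
a spectral datum.
\end{theorem}
\begin{proof}
Existence in 1 is Lemma \ref{algebra}. For uniqueness, note that $M$ is
generated by its smooth elements, that the inclusion $\CH^\infty\subset M$ is
continuous by the closed graph theorem, and that $\CD$ is dense in
$\CH^\infty$. So $M$ is generated by the operators $y\mapsto xy$, $x\in\CD$.

In 2 we have $[D,x]=\sum_a(X_ax)\ts\gamma_a$. This operator is bounded and
commutes with $Jy^*J^{-1}$, which is right multiplication by $y$. The signs for
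$J$, and the grading when $n$ is even, come from $\Sigma$, as in \cite{GG}.
Since $|D|$ and $\Delta^{1/2}$ define the same Sobolev spaces, the smooth
spinors are $\CA\ts\Sigma$. The eigenvalue bound follows from Lemma \ref{weyl}
and the min-max principle.

For regularity, filter the algebra generated by $\CA\ts{\rm End}\,\Sigma$ and
the $X_a$ by the degree in the $X_a$. By (\ref{dirac}), commutation with $D^2$
raises the degree by at most one. By (\ref{leibniz}), (\ref{bounded}), duality
and interpolation, an element of degree $k$ has order at most $k$ on the
Sobolev scale. So the $k$-fold commutators of $D^2$ with $x$ and with $[D,x]$
have order at most $k$, for every $k$. This is the criterion for regularity of
\cite[Appendix B]{CM}.

For the converse, use the cone $L^2(M)_+$ in place of $\CP$. It is invariant
and satisfies (\ref{acute}). Choose self-adjoint $e_j\in M$ so close to an
orthonormal basis of $\CV_\Lambda$ that (\ref{low}) holds with $4$ in place of
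$2$. The proofs of Lemma \ref{average} and of (\ref{sobolev}) then go through.
By the duality of $L^1(M)$ and $M$, inequality (\ref{sobolev}) says that
$\CH^\infty$ embeds continuously in $M$. The identities
(\ref{unit})--(\ref{crossing}) follow at once.
\end{proof}

\subsection{The classical case and spin structures}

\begin{theorem}\label{classical}
Let $G$ be a connected Lie group. The commutative ergodic spectral data
satisfying {\rm (S)} are exactly the spaces $L^2(G/\Gamma)$ with the pointwise
product, where $\Gamma$ is a closed subgroup such that $G/\Gamma$ is compact
and has an invariant probability measure. The datum determines $\Gamma$ up to
conjugacy. Without ergodicity one obtains the finite disjoint unions of such
spaces.

If $\g$ is semisimple without compact factors and acts faithfully on $\CH$,
then the subgroup $\Gamma$ of an ergodic datum is a cocompact lattice.
\end{theorem}
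\begin{proof}
On a compact space $G/\Gamma$ the operator $\Delta$ is elliptic, so these
spaces give data with compact resolvent.

Conversely, take a commutative ergodic datum. By Lemma \ref{algebra}, the norm
closure of $\CA$ is $C(\Omega)$ for a compact $G$-space $\Omega$, and $\tau$ is
an invariant probability measure with $\CH=L^2(\Omega,\tau)$. For a point
$q\in\Omega$, the functional $x\mapsto(Tx)(q)$ is a probability measure carried
by the orbit of $q$. By (\ref{bounded}) it is continuous for the norm of
$L^2(\Omega,\tau)$, so it is absolutely continuous. Thus every orbit has
positive measure, and by ergodicity it has measure one. Hence there is only one
orbit, and $\Omega=G/\Gamma$. The $G$-space $\Omega$ is determined by the
datum, and so is the conjugacy class of $\Gamma$. In the non-ergodic case, cut
$\CA$ by the minimal projections of the finite-dimensional algebra $\CV_0$.

For the last assertion we use Borel's density theorem \cite{Borel}: if $\g$ is
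semisimple without compact factors and $G/\Gamma$ has a finite invariant
measure, then every ${\rm Ad}(\Gamma)$-invariant subspace of $\g$ is an ideal.
The Lie algebra of $\Gamma$ is therefore an ideal. It acts trivially on
$G/\Gamma$, so it is zero.
\end{proof}

For $PSL_2(\R)$ this is the theorem of \cite{Adve}. For $PGL_2(\C)$, and for
the other semisimple groups, it is the extension asked for there.

Now let $d\ge2$, let $G={\rm Spin}_0(d,1)$ be the spin double cover of
$SO_0(d,1)$, and let $-1$ be the nontrivial element of the kernel. Choose the
basis as in (\ref{numbers}), with $X_1,\dots,X_d$ orthogonal to the Lie algebra
of ${\rm Spin}(d)$, and scale it so that the curvature is $-1$. Let $\Sigma_d$
be the spinor space in dimension $d$.

\begin{corollary}\label{spin}
Isomorphism classes of commutative ergodic spectral data for
${\rm Spin}_0(d,1)$, with compact resolvent and $\alpha_{-1}\ne1$, correspond
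bijectively to isomorphism classes of closed connected oriented hyperbolic
$d$-orbifolds with a spin structure. The Dirac operator of the orbifold is
$\sum_{a\le d}X_a\ts\gamma_a$, acting on $(\CH\ts\Sigma_d)^{{\rm Spin}(d)}$.
\end{corollary}
\begin{proof}
The Lie algebra is simple and acts nontrivially. By Theorem \ref{classical},
such data correspond to conjugacy classes of cocompact lattices $\Gamma$, and
the condition $\alpha_{-1}\ne1$ means that $-1\notin\Gamma$. Such a lattice is
the same thing as a cocompact lattice of $SO_0(d,1)$ together with a lift to
$G$, that is, an oriented hyperbolic orbifold with a spin structure. Its spin
frame bundle is $G/\Gamma$, and $X_1,\dots,X_d$ are the standard horizontal
vector fields of the Levi-Civita connection. This gives the formula for the
Dirac operator.
\end{proof}

The operator in the corollary depends only on the representation $\CH$. So a
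list of real numbers is the Dirac spectrum of a closed hyperbolic spin orbifold
exactly when it is produced by a representation, subject to the conditions of
the corollary, for which the equations (\ref{numbers}) have a real solution.

\subsection{Finitely many equations}\label{trunc}

In computations, crossing is imposed for finitely many vectors only. Let
$\Delta$ have compact resolvent on $\CH$, let $L\ge\Lambda+1$, and consider the
finite-dimensional space
$$ \CD_L={\rm span}\{X_Iv:\ v\in\CV_L,\ |I|\le L\}.$$
A \emph{datum of level $L$} consists of an invariant vector $1=1^*$ and a
bilinear map $\CD_L\times\CD_L\to\CH$ with $x1=x$. It is required to satisfy
(\ref{unit}) and (\ref{crossing}), and also (\ref{leibniz}) whenever $x$, $y$,
$Xx$ and $Xy$ lie in $\CD_L$.

Choose an orthonormal eigenbasis $e_j=e_j^*$ of $\CH$, with eigenvalues
$\lambda_0\le\lambda_1\le\cdots$. The \emph{coefficients} of the datum are the
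numbers $\lambda_j$, $\ip{e_i}{X_ae_j}$ and, where defined,
$\ip{e_k}{e_ie_j}$. Put
$$ \kappa(\CH)=\Big\|\sum_{\lambda_j\le\Lambda+1}e_je_j\Big\| .$$
Recall that $\Lambda$ depends only on $G$ and the basis of $\g$.

\begin{theorem}\label{finite}
Let $\CH_p$ be data of levels $L_p\to\infty$, with
$\sup_p\kappa(\CH_p)<\infty$. Along a subsequence, their coefficients converge
to those of a geometry $(M,\tau,\alpha)$ as in Theorem \ref{main}. If the data
are commutative, so is $M$.
\end{theorem}

If $M$ is finite-dimensional, this is understood to mean that the remaining
eigenvalues tend to infinity.

\begin{proof}
Fix a free ultrafilter $\omega$. In the Hilbert ultraproduct of the $\CH_p$,
let $\CH$ be the closure of the set of sequences $(v_p)$ for which
$\|(1+\Delta)^{1/2}v_p\|$ is bounded. It carries a continuous unitary
representation of $G$ and an involution. By Taylor's formula, a sequence whose
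derivatives of each order are eventually defined and bounded gives a smooth
vector, which is differentiated term by term.

Let $W_\lambda\subset\CH$ be the ultraproduct of the spaces
$\CV_\lambda(\CH_p)$. These subspaces are $\Delta$-invariant and have dense
union. We have $\Delta\le\lambda$ on $W_\lambda$ and $\Delta\ge\lambda$ on its
orthogonal complement. Hence
\begin{equation}
W_\lambda\subset\CV_\lambda(\CH)\subset W_{\lambda+1}. \label{sandwich}
\end{equation}

Let $A_p(\lambda)$ be the maximum of $\|\cdot\|_4$ on the unit ball of
$\CV_\lambda(\CH_p)$, which is defined for large $p$. We do not yet know that
it is bounded in $p$. So we let $\CD'$ be the $\g$-module generated by the
sequences
$$ x_p\in\CV_\lambda(\CH_p),\qquad \lim_\omega A_p(\lambda)\|x_p\|<\infty
\qquad(\lambda\ge1),$$
where sequences which agree $\omega$-almost everywhere are identified.

The proof of Lemma \ref{gradient} involves only derivatives of order at most
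three. Thus (\ref{recursion}) holds at level $L$ for $x\in\CV_\lambda$,
provided that $\lambda\le L$ and $k\le L-3$. Consequently every element of
$\CD'$ has bounded seminorms $\|x_p\|_4$ along $\omega$. Termwise
multiplication therefore defines an equivariant product
$\CD'\times\CD'\to\CH$, and the generators of $\CD'$ are band-limited.

Here we should check that $1\in\CD'$. Pairing $\sum e_je_j$ with $1$ and with
$e_ie_i$, we see that $\kappa(\CH_p)$ bounds both the number of eigenvalues
$\lambda_i\le\Lambda+1$ and the corresponding $\|e_i\|_4^2$. So
$A_p(\Lambda+1)\le\kappa(\CH_p)$. Thus $\CD'$ contains $1$, and also the
finitely many sequences $e_i$ which form an orthonormal basis of
$W_{\Lambda+1}$. By (\ref{sandwich}), Lemmas \ref{cone} and \ref{average} apply
to $\CD'$.

We claim that, for $x\in\CD'$,
\begin{equation}
\lim_\omega\|x_p\|=0\quad\Longrightarrow\quad\lim_\omega\|x_p\|_4=0 .
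\label{null}
\end{equation}
Indeed, $k=x^*x$ then satisfies $\ip1k=0$, so $\alpha(f)k=0$ by Lemma
\ref{average}. The function $g\mapsto\ip{k}{\alpha_gk}$ is continuous and
nonnegative, and its integral against $f$ is zero. So it vanishes at the unit,
and $k=0$.

It follows that $\lim_\omega A_p(\lambda)<\infty$ for every $\lambda$.
Otherwise, vectors $x_p\in\CV_\lambda(\CH_p)$ with $\|x_p\|_4=1$ and
$\|x_p\|=1/A_p(\lambda)$ would contradict (\ref{null}). By (\ref{sandwich}),
the map $x\mapsto x1$ therefore sends $\CD'$ onto $\CD(\CH)$. By (\ref{null})
and (\ref{holder}), the product descends to $\CD(\CH)$. We have obtained a
spectral datum satisfying (S), which is commutative if all the $\CH_p$ are.

Theorem \ref{main} now provides $M$, and it shows that each $W_\lambda$ is
finite-dimensional. So $\dim\CV_\lambda(\CH_p)$ is constant for $\omega$-almost
all $p$, and the basis vectors with bounded eigenvalues define an orthonormal
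eigenbasis of $\CH$. Its coefficients are the limits along $\omega$ of those of
the $\CH_p$. There are countably many coefficients, so they also converge along
a subsequence.
\end{proof}

\section{Conclusions}

For any connected Lie group, the equivariance and crossing equations have no
spurious solutions with compact resolvent. The boundedness of the algebra, its
regularity and the summability of the Dirac operator need not be postulated or
checked example by example. In the commutative case the equations recover the
space itself, and for hyperbolic orbifolds they recover the spin structure as
well.

Theorem \ref{finite} shows that nothing is lost, in the limit, by working with
finitely many equations. Suppose that a closed condition on finitely many
coefficients, including an upper bound on the eigenvalues involved, is
satisfied by no geometry. Then, for any given bound on $\kappa$, it is already
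excluded at some finite level. Our proof gives no estimate of that level.

We have not addressed the Hochschild cycle condition or Poincar\'e duality. The
former cannot hold in degree $n$ for all data, since $G/\Gamma$ may have smaller
dimension than $G$. We have also used in an essential way that the derivations
span a finite-dimensional Lie algebra, through the estimate (\ref{recursion}).
We do not know whether a similar reconstruction from four-point functions is
possible for manifolds which are not locally homogeneous.

\end{document}
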